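\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the reduction from global to graphically local metric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jain and Tu showed that a lower bound on the distortion of an $n$-point metric space $X$ transfers, with arbitrarily small loss, to maps of a space on $O(n^2)$ points which need only respect the edges of a graph of maximum degree $3$.

We give a short proof of their theorem, with the same parameters. The new space is the product of $X$ with a binary tree whose leaves are the points of $X$. The graph consists of the copies of the tree and the edges joining $(x,y)$ to $(y,x)$. The analysis is a single estimate along a path. It quotes no other result, and it covers general metrics and $\ell_p$ metrics at once.

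Separately, we show that the factor $\log n$ which the reduction loses in the aspect ratio cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

Two basic theorems describe how well finite metric spaces fit into Euclidean space. By the Johnson--Lindenstrauss lemma \cite{JL}, $n$ Euclidean points can be mapped to $O(\eps^{-2}\log n)$ dimensions with distortion $1+\eps$. By Bourgain's theorem \cite{Bourgain}, any $n$-point metric can be mapped to $\ell_2$ with distortion $O(\log n)$. Both theorems control every pair of points, and it is natural to hope for better bounds when only a few pairs at each point matter.

\medskip
\paragraph{\bf Local dimension reduction}
Abraham, Bartal, and Neiman \cite{ABN} took the relevant pairs to be those formed by a point and its $k$ nearest neighbors. In several settings they obtained bounds in terms of $k$ alone. Schechtman and Shraibman \cite{SS} showed that the Johnson--Lindenstrauss lemma has no such version. They also considered the variant in which the relevant pairs are the edges of a given graph, and proved a lower bound there for noncontracting maps.

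\medskip
\paragraph{\bf Graphically local dimension reduction}
This note concerns the latter variant, for which we use the terminology of Jain and Tu \cite{JT}.

\begin{definition}\label{def:local}
Let $G=(Z,E)$ be a graph on a metric space $(Z,d_Z)$, and let $K\geq1$. A map $h$ from $Z$ to a metric space $(Y,d_Y)$ is a \emph{$G$-local $K$-embedding} if, for some $r>0$,
\begin{equation}\label{eq:local}
r\,d_Z(u,v)\leq d_Y(h(u),h(v))\leq Kr\,d_Z(u,v)\qquad\forall\{u,v\}\in E.
\end{equation}
The \emph{$G$-local distortion} of $h$ is the infimum of such $K$, or $\infty$ if there is none. When $G$ is complete, it is called the \emph{distortion} of $h$.
\end{definition}

The main theorem of Jain and Tu \cite[Theorem~3.2]{JT} converts any space $X$ which is hard to embed into a space $Z$ which is almost as hard to embed $G$-locally, where $G$ has maximum degree $3$. In particular, bounded degree improves neither the Johnson--Lindenstrauss lemma nor Bourgain's theorem.

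Their proof, the only one we know of, places $X$ in $\ell_\infty$ by the Fr\'echet embedding and grows a small binary tree from each point $x$, on translates $x+v_j$ of that point. The trees at $x$ and $y$ are linked by an edge $\{x+v_j,y+v_j\}$, whose length is exactly $d_X(x,y)$. Both ends of a link must have the same index $j$, and no leaf may be used twice. The indices therefore come from a decomposition of the complete graph into matchings, given by Baranyai's theorem according to the parity of $n$. For $\ell_p$ metrics the argument is run again, starting from an isometric embedding into $\ell_p^{\binom n2}$.

\medskip
\paragraph{\bf Degree reduction}
Replacing vertices by trees is an older device. Ostrovskii \cite[Lemma~2.2]{Ost} approximates any graph metric inside a graph of maximum degree $3$, by joining freely chosen leaves of such trees with long paths. For Hamming cubes, he also places the trees in a separate $\ell_1$ summand. The rule which joins $(x,y)$ to $(y,x)$ is the usual wiring of the replacement product of a complete graph with a small graph; see Reingold, Vadhan, and Wigderson \cite{RVW}.

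\medskip
\paragraph{\bf Our contribution}
We give a simpler proof of the full theorem of Jain and Tu (Theorem~\ref{thm:main}). We keep their plan of small trees and one long link for each pair. Our observation is that nothing is gained by giving the links exactly the right length. Walking through the trees already causes an additive error, and an inexact link costs no more than one further step.

Once the links may be inexact, they can join $(x,y)$ to $(y,x)$, so no decomposition into matchings is needed. Nothing has to be translated either, so $X$ need not lie in a normed space and we can use a product metric. This removes all three results quoted in the original proof, the distinction by parity, and the second pass for $\ell_p$ metrics.

Jain and Tu also ask whether the degree of $G$ and the aspect ratio of $Z$ can both be made independent of $n$. Proposition~\ref{prop:aspect} shows that for general targets they cannot. It plays no part in the proof of the theorem.

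\section{Lower bounds for graphs of maximum degree three}

All finite metric spaces below have at least two points.

\begin{definition}
The \emph{aspect ratio} $A_X$ of a finite metric space $X$ is its diameter divided by its smallest nonzero distance. For $p\in[1,\infty]$, we call $X$ an \emph{$\ell_p$ metric space} if it is isometric to a subset of $\ell_p$.
\end{definition}

\begin{theorem}[Jain and Tu {\cite[Theorem~3.2]{JT}}]\label{thm:main}
Let $(X,d_X)$ be a metric space on $n$ points, and let $D\geq1$ and $\delta\in(0,1)$. There are a metric space $(Z,d_Z)$ with
\[
|Z|=n(2n-1),\qquad A_Z=O(A_XD^2\log n/\delta),
\]
and a graph $G$ on $Z$ of maximum degree at most $3$, with the following property. If $(Y,d_Y)$ is a metric space and every map $X\to Y$ has distortion at least $D$, then every map $Z\to Y$ has $G$-local distortion at least $D-\delta$.

If $X$ is an $\ell_p$ metric space for some $p\in[1,\infty]$, then $Z$ may be chosen to be one too.
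\end{theorem}

\paragraph{\bf Remark}
We make two comments on the statement.
\begin{enumerate}
\item The pair $(Z,G)$ does not depend on $Y$, and $Z$ contains a scaled copy of $X$. The statement in \cite{JT} assumes $\delta<1/100$, which we do not need.
\item Our graph has maximum degree exactly $3$ when $n\geq3$. For $n=2$ one may add an edge to arrange this, since extra edges cannot lower the $G$-local distortion.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\lceil\log_2n\rceil$, $R=(2L+1)D$, and $\eps=\delta/(2D)$. Rescale $X$ so that its smallest nonzero distance is $R/\eps$, which exceeds $1$. If no $p$ is specified, take $p=1$.

Let $T$ be the binary tree on $\{1,\dots,2n-1\}$ in which each $t\geq2$ has parent $\lfloor t/2\rfloor$. Its root is $1$ and its height is at most $L$. Identify its leaves $n,\dots,2n-1$ with the points of $X$.

\smallskip
\emph{The space.} Let $Z=X\times T$, with
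\[
d_Z\big((x,s),(y,t)\big)=\big\|\big(d_X(x,y),\,\mathbf 1_{s\neq t}\big)\big\|_p.
\]
This is the $\ell_p$-product of two metrics, hence a metric. Its nonzero values lie in $[1,\,1+A_XR/\eps]$, which gives the bound on $A_Z$. If $X\subseteq\ell_p$, then $(x,t)\mapsto(x,2^{-1/p}e_t)$ is an isometric embedding of $Z$ into $\ell_p\oplus_p\ell_p^{2n-1}=\ell_p$.

\smallskip
\emph{The graph.} Put a copy of $T$ on each set $\{x\}\times T$, and add the \emph{link} $\{(x,y),(y,x)\}$ for all distinct $x,y\in X$. Links meet only leaves, and each leaf meets at most one link, so all degrees are at most $3$.

\smallskip
\emph{The estimate.} Let $h:Z\to Y$ be a $G$-local $K$-embedding. We must show that $K\geq D-\delta$, so assume $K\leq D$. Rescale $d_Y$ so that $r=1$ in \eqref{eq:local}, and set $f(x)=h(x,1)$. Given distinct $x,y\in X$, write $d=d_X(x,y)$ and follow the path
\[
(x,1)\ \xrightarrow{\ \text{tree}\ }\ (x,y)\ \xrightarrow{\ \text{link}\ }\ (y,x)\ \xrightarrow{\ \text{tree}\ }\ (y,1).
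\]
It has at most $2L$ tree edges. Each has length $1$, so its image under $h$ has length at most $D$. The link has length in $[d,d+1]$, so its image has length in $[d,Kd+D]$. By the triangle inequality,
\[
d-R\ \leq\ d_Y(f(x),f(y))\ \leq\ Kd+R.
\]
Since $R\leq\eps d$, the distortion of $f$ is at most $(K+\eps)/(1-\eps)$. By hypothesis it is at least $D$. Hence $K\geq D-(D+1)\eps\geq D-\delta$.
\end{proof}

\subsection{Spaces of small aspect ratio}
The height of the tree contributes the factor $\log n$ to $A_Z$. We now show that no construction avoids this factor, whatever its number of points. The ingredients are standard: a pigeonhole argument over the coordinates of $\ell_\infty$, greedy coloring, and coordinates given by distances to sets (see \cite[Chapter~15]{Mat} for the last of these).

\begin{proposition}\label{prop:aspect}
Let $q\geq2$ and $Y=\ell_\infty^{q-1}$.
\begin{enumerate}
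\item There is a metric space $X$ on $2q$ points, with $A_X=2$, such that every map $X\to Y$ has distortion at least $2$.
\item Let $G$ be a graph of maximum degree at most $\Delta$ on a finite metric space $Z$, where $\Delta\geq2$. If $\Delta^{2A_Z+1}\leq q-1$, then some map $Z\to Y$ preserves the length of every edge of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take points $a_1,b_1,\dots,a_q,b_q$ with $d_X(a_i,b_i)=2$ and all other nonzero distances equal to $1$. Let $f:X\to Y$ be injective, and scale it so that no distance shrinks. Each pair $a_i,b_i$ is then separated by at least $2$ in some coordinate of $f$. There are only $q-1$ coordinates, so one coordinate $g$ serves two indices $i\neq j$. After renaming points within these pairs, $g(a_i)-g(b_i)\geq2$ and $g(a_j)-g(b_j)\geq2$. Adding gives
\[
\big(g(a_i)-g(b_j)\big)+\big(g(a_j)-g(b_i)\big)\geq4,
\]
so $f$ stretches some distance $1$ to at least $2$.

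(2) Write $A=A_Z$, and scale $Z$ so that its nonzero distances lie in $[1,A]$. Let $\rho$ be the shortest-path distance in $G$ with edge lengths $d_Z$, taking $\rho=\infty$ between components. By the triangle inequality, $\rho=d_Z$ on edges. Every edge has length at least $1$, so a $\rho$-ball of radius $2A$ has at most
\[
1+\Delta+\dots+\Delta^{\lfloor2A\rfloor}\leq\Delta^{2A+1}\leq q-1
\]
points. We can thus color $Z$ greedily with at most $q-1$ colors so that distinct points of the same color are at $\rho$-distance more than $2A$.

For each color class $C$, use the coordinate $h_C(z)=\min\{A,\rho(z,C)\}$, and set any remaining coordinates to zero. Let $\{u,v\}$ be an edge. Every coordinate satisfies $|h_C(u)-h_C(v)|\leq d_Z(u,v)$. If $C$ is the class of $u$, then every other point of $C$ is at $\rho$-distance more than $2A-A=A$ from $v$. For this class, $h_C(u)=0$ and $h_C(v)=d_Z(u,v)$, so equality holds.
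\end{proof}

Take $n=2q$, $D=2$, and $X,Y$ as in the proposition. Any pair $(Z,G)$ of maximum degree at most $\Delta$ which forces $G$-local distortion at least $D-\delta>1$ must have $\Delta^{2A_Z+1}>q-1$. Hence
\[
A_Z=\Omega(\log n/\log\Delta).
\]
So for these fixed values of $A_X$ and $D$, and fixed $\delta$, the bound on $A_Z$ in Theorem~\ref{thm:main} has the right order in $n$. This answers the question in the third remark after \cite[Theorem~3.2]{JT} in the negative. The argument is specific to $\ell_\infty$ targets, and it does not settle the Euclidean problem \cite[Question~3.8]{JT}.

\subsection{Applications}
Theorem~\ref{thm:main} has the same parameters as the original, so the deductions of \cite[Corollaries~3.5 and~3.6]{JT} from it need no change. For illustration, we recall the dimension bound in the second of these, leaving aside its control of the ambient dimension and the aspect ratio.

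\begin{corollary}[Jain and Tu]
Fix $\eta>0$. For all large $n$ and all $\eps\in(n^{-1/2+\eta},1/100)$, there are a Euclidean metric space $Z$ on fewer than $2n^2$ points and a graph $G$ on $Z$ of maximum degree $3$ such that any $G$-local $(1+\eps)$-embedding of $Z$ into $\ell_2^m$ has $m=\Omega_\eta(\eps^{-2}\log n)$.
\end{corollary}

\begin{proof}
Larsen and Nelson \cite[Theorem~2]{LN} proved that, for $n^{-1/2}(\log_2 n)^{0.5001}<\theta<1$, there is a set $X\subseteq\R^n$ of $n$ points such that any map $X\to\ell_2^m$ which multiplies every squared distance by a factor in $[1-\theta,1+\theta]$ has $m=\Omega(\theta^{-2}\log(\theta^2n))$. Take $\theta=7\eps$, so that $(1+3\eps)^2\leq1+\theta$ and $\theta^2n\geq n^{2\eta}$. For a suitable $c_\eta>0$ and all $m<c_\eta\eps^{-2}\log n$, every map $X\to\ell_2^m$ then has distortion at least $1+3\eps$. Apply Theorem~\ref{thm:main} with $p=2$, $D=1+3\eps$, and $\delta=\eps$.
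\end{proof}

\end{document}
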